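\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}
\begin{document}

\title{Interlace polynomials on graphs of bounded clique-width:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Courcelle proved that the classical interlace polynomials, and the truncations
of his multivariate one, can be computed in polynomial time on graphs of
bounded clique-width. He used monadic second-order logic and a
Feferman--Vaught theorem. We derive his theorem, with smaller exponents, from
one explicit recursion, which follows from the formula for the dimension of a
sum of two subspaces.
\end{abstract}

\section{Introduction}

An interlace polynomial counts the induced subgraphs of a graph, possibly with
some loops toggled, according to their ranks over GF(2). To compute it along a
decomposition of the graph, one must summarize, by a bounded amount of
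information, how a choice made on one side of a cut affects the final rank.

The multivariate interlace polynomial $B$ of Courcelle [Cou] specializes to the
polynomials $q$ of [ABS] and $Q$ of [AvH]. His main theorem (Theorem 22 of the
2007 preprint, Theorem 23 of the journal version) concerns graphs with $n$
vertices and clique-width at most a fixed $k$. It says that the
$d$-truncations of $B$ and of its variants $B_{y=0}$, $B_{x=y}$, $B_{I}$ can
be computed in time $O(n^{3d+O(1)})$, that $q$ can be computed in time
$O(n^{7})$, and $Q$ in time $O(n^{4})$. We obtain respectively
$O(n^{2}+n^{d})$, $O(n^{4})$ and $O(n^{3})$, and we also treat the truncations
of every other specialization of $B$.

\bigskip

The proof in [Cou] expresses rank in monadic second-order logic with a parity
predicate, orders the vertices so as to single out a basis, and then quotes a
Feferman--Vaught theorem. That theorem supplies the required summaries without
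describing them. (The method works for all polynomials definable in that
logic. We do not reprove these general results.) Bl\"{a}ser and Hoffmann [BH]
gave a proof without logic for the smaller class of graphs of bounded
tree-width. They develop a symmetric Gaussian elimination, governed by a vertex
order adapted to the decomposition, and follow its outcome through three kinds
of nodes.

In our proof each vertex selects one of three fixed vectors, and the summary is
the intersection of the span of the selected vectors with a space of dimension
at most $2k$. Since it depends on no order and no basis, a single lemma of a few
lines (Lemma 4) shows how summaries combine. The only theorem used without
proof is one that [Cou] also needs: a decomposition of the graph can be found in
cubic time. It says nothing about polynomials, and it is unnecessary if the
graph is given by a $k$-expression.

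\bigskip

The ingredients have earlier sources. The three vectors and Lemma 2 are found
in Aigner and van der Holst [AvH] and Traldi [Tra], and go back to Bouchet's
isotropic systems [Bou]. The dimension count of Lemma 3 appears in [JKO] and
[TB]. Classifying sets of vectors by the part of a boundary space that they
span is the idea of Hlin\v{e}n\'{y}'s algorithm for the Tutte polynomial of a
represented matroid [Hli]; see also [Kra]. That algorithm is the closest to
ours, but it runs on matroid parse trees and sums over all sets of vectors,
whereas we must take exactly one vector per vertex. Perles and Weinstein [PW]
use related subspaces to count matrix completions under bounded tree-width. Our
contribution is to combine these ideas into a direct proof of Courcelle's
theorem. We prove what we need of them.

\bigskip

Contents: 2. Definitions and basic facts, 3. The interlace polynomial in terms
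of subspaces, 4. Computation of interlace polynomials, 5. Conclusion,
6.~References.

\section{Definitions and basic facts}

A graph $G$ consists of a set $V$ of $n\geq1$ vertices and a symmetric
$V\times V$ adjacency matrix $M$ over GF(2), whose diagonal records the loops.
We write $rk(G)$ and $nul(G)$ for the rank and the nullity of $M$. The graph
$G\nabla T$ is obtained by adding 1 to the diagonal entries indexed by $T$, and
$G[X]$ is the subgraph induced on $X$. The \emph{cut-rank} $\rho(X)$ of
$X\subseteq V$ is the rank of the submatrix $M[X,V-X]$.

Each vertex $a$ has two \emph{indexed} indeterminates $x_{a},y_{a}$, and we put
$x_{A}=\prod_{a\in A}x_{a}$ and $y_{T}=\prod_{a\in T}y_{a}$. Indeterminates
without a vertex index are called \emph{ordinary}.

\bigskip

\textbf{Definition 1} ([Cou]) : The \emph{multivariate interlace polynomial} is
\[
B(G)=\sum_{A,T}x_{A}\,y_{T}\,u^{rk((G\nabla T)[A\cup T])}\,
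v^{nul((G\nabla T)[A\cup T])},
\]
the sum being over the pairs of disjoint subsets $A,T$ of $V$. Five further
polynomials are obtained from it by the following substitutions, made for all
$a\in V$:
\[
\begin{array}{ll}
B_{y=0}: & [y_{a}:=0],\\
B_{x=y}: & [y_{a}:=x_{a}],\\
B_{I}: & [u:=0],\\
q: & [u:=u^{\prime}-1;\ v:=v^{\prime}-1;\ x_{a}:=1;\ y_{a}:=0],\\
Q: & [u:=1;\ v:=v^{\prime}-2;\ x_{a}:=1;\ y_{a}:=1].
\end{array}
\]

In general, a \emph{specializing substitution} $\sigma$ sends $u$ and $v$ to
integer polynomials in a finite set $U$ of ordinary indeterminates. It sends
$x_{a}$ and $y_{a}$ to integer polynomials in $U$ and in indeterminates indexed
by $a$, by the same rule for every $a$.

The \emph{quasi-degree} of a monomial is the number of vertices that occur in
it as indices. The \emph{$d$-truncation} $P\upharpoonright d$ of a polynomial
$P$ is what remains after deleting the monomials of quasi-degree greater than
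$d$. These monomials span an ideal, so one may truncate all intermediate
results of a sequence of additions and multiplications without changing the
truncation of the final result.

\bigskip

It will be convenient to record cardinality instead of rank. With two new
ordinary indeterminates $s,t$, let
\[
H(G)=\sum_{A,T}x_{A}\,y_{T}\,s^{|A\cup T|}\,t^{nul((G\nabla T)[A\cup T])}.
\]
One gets $B(G)$ from $H(G)$ by rewriting each $s^{i}t^{j}$ as $u^{i-j}v^{j}$.

\section{The interlace polynomial in terms of subspaces}

We fix $G$ and work in the vector space $\mathrm{GF}(2)^{V}$. For $a\in V$, let
$e_{a}$ be the unit vector and $m_{a}$ the column of $M$ indexed by $a$.

A \emph{configuration on} $X\subseteq V$ is a pair $c=(A,T)$ of disjoint
subsets of $X$; the set $X$ is regarded as part of the data. It \emph{selects}
one vector for each $a\in X$:
\[
m_{a}\ \text{ if }a\in A,\qquad m_{a}+e_{a}\ \text{ if }a\in T,\qquad
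e_{a}\ \text{ otherwise.}
\]
Let $L(c)$ be the span of the selected vectors, and let
$\delta(c)=|X|-\dim L(c)$.

\bigskip

\textbf{Lemma 2} : If $c=(A,T)$ is a configuration on $V$, then
$\delta(c)=nul((G\nabla T)[A\cup T])$.

\bigskip

\textbf{Proof} : The number $\delta(c)$ is the nullity of the square matrix
whose columns are the selected vectors. If the vertices of $A\cup T$ are listed
first, this matrix is
\[
\begin{pmatrix}
M^{\prime} & 0\\
\ast & I
\end{pmatrix}
\]
where $M^{\prime}$ is the adjacency matrix of $(G\nabla T)[A\cup T]$. Its
nullity is that of $M^{\prime}$. $\square$

\bigskip

\textit{Boundaries and traces}

\bigskip

Let $W_{X}$ be the span of all the vectors $e_{a}$ and $m_{a}$ with $a\in X$.
The \emph{boundary} of $X$ is the subspace
$\partial X=W_{X}\cap W_{V-X}$.

\bigskip

\textbf{Lemma 3} : The boundary $\partial X$ has dimension $2\rho(X)$. It is
the column space of
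\[
M_{X}=
\begin{pmatrix}
0 & M[X,V-X]\\
M[V-X,X] & 0
\end{pmatrix}.
\]

\textbf{Proof} : Let $C$ and $C^{\prime}$ be the column spaces of $M[X,V-X]$
and of its transpose $M[V-X,X]$. Both have dimension $\rho(X)$. We have
$W_{X}=\mathrm{GF}(2)^{X}\times C^{\prime}$ and
$W_{V-X}=C\times\mathrm{GF}(2)^{V-X}$, so $\partial X=C\times C^{\prime}$.
$\square$

\bigskip

The \emph{trace} of a configuration $c$ on $X$ is
\[
tr(c)=L(c)\cap\partial X=L(c)\cap W_{V-X}.
\]
The two expressions agree because $L(c)\subseteq W_{X}$.

\subsection{Recursive definition}

Let $X$ be the disjoint union of $Y$ and $Z$. Every configuration on $X$ is, in
a unique way, the componentwise union $b\cup c$ of a configuration $b$ on $Y$
and a configuration $c$ on $Z$.

\bigskip

\textbf{Lemma 4} : For such $b$ and $c$ we have:

(1) $tr(b\cup c)=(tr(b)+tr(c))\cap\partial X$,

(2) $\delta(b\cup c)=\delta(b)+\delta(c)+\dim(tr(b)\cap tr(c))$.

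\bigskip

\textbf{Proof} : Suppose that $p\in L(b)$, $p^{\prime}\in L(c)$ and
$p+p^{\prime}\in\partial X$. Then
\[
p=(p+p^{\prime})+p^{\prime}\in W_{V-X}+W_{Z}=W_{V-Y},
\]
so $p\in tr(b)$. Symmetrically, $p^{\prime}\in tr(c)$.

Since $L(b\cup c)=L(b)+L(c)$, this proves the inclusion $\subseteq$ in (1), and
the reverse inclusion is immediate. Taking $p=p^{\prime}$, so that
$p+p^{\prime}=0$, the same observation gives
$L(b)\cap L(c)=tr(b)\cap tr(c)$. Hence
\[
\dim L(b\cup c)=\dim L(b)+\dim L(c)-\dim(tr(b)\cap tr(c)),
\]
which is (2). $\square$

\bigskip

We now group the configurations by trace. For a subspace $S$ of $\partial X$, let
\[
H_{X,S}=\sum_{c=(A,T)\text{ on }X,\ tr(c)=S}
x_{A}\,y_{T}\,s^{|A\cup T|}\,t^{\delta(c)}.
\]

\textbf{Proposition 5} : (1) $H(G)=H_{V,\{0\}}$.

(2) For $X=\{a\}$, give the vectors $e_{a}$, $m_{a}$, $m_{a}+e_{a}$ the
respective weights $1$, $sx_{a}$, $sy_{a}$, with an extra factor $t$ if the
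vector is zero. Then $H_{X,S}$ is the total weight of those of the three
choices $p$ for which $\{0,p\}\cap\partial X=S$.

(3) If $X$ is the disjoint union of $Y$ and $Z$, then
\[
H_{X,S}=\sum_{(S^{\prime}+S^{\prime\prime})\cap\partial X=S}
t^{\dim(S^{\prime}\cap S^{\prime\prime})}\,H_{Y,S^{\prime}}\,
H_{Z,S^{\prime\prime}},
\]
where $S^{\prime}$ and $S^{\prime\prime}$ range over the subspaces of
$\partial Y$ and $\partial Z$ respectively.

\bigskip

\textbf{Proof} : (1) follows from Lemma 2, since $\partial V=\{0\}$. (2) is the
definition. For (3), write each configuration on $X$ as $b\cup c$, group the
pairs $(b,c)$ by $S^{\prime}=tr(b)$ and $S^{\prime\prime}=tr(c)$, and apply
Lemma 4. $\square$

\bigskip

\textbf{Example 6} : Let $G$ be a single edge $ab$ without loops. The possible
traces are the three lines spanned by $e_{a}$, $e_{b}$, $e_{a}+e_{b}$. Their
weights are $1,sx_{a},sy_{a}$ for $\{a\}$, and $sx_{b},1,sy_{b}$ for $\{b\}$.
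Rule (3) adds the nine products, with a factor $t$ when the two lines coincide:
\[
H(G)=1+s(y_{a}+y_{b})+s^{2}(x_{a}x_{b}+x_{a}y_{b}+y_{a}x_{b})
+t(sx_{a}+sx_{b}+s^{2}y_{a}y_{b}).
\]
Thus $q(G)=u^{\prime2}-2u^{\prime}+2v^{\prime}$ and $Q(G)=3v^{\prime}$.

\section{Computation of interlace polynomials}

As in [Cou], an arithmetic operation has unit cost. The constants implicit in
the time bounds may depend on $k$, $d$ and $\sigma$. Assertions (1) and (2)
below imply Courcelle's theorem.

\bigskip

\textbf{Theorem 7} : Fix $k$ and $d$, and let $G$ be a graph with $n$ vertices
and clique-width at most $k$.

(1) The $d$-truncations of $B(G)$, $B_{y=0}(G)$, $B_{x=y}(G)$ and $B_{I}(G)$
are computable in time $O(n^{2}+n^{d})$. This holds even without the bound on
clique-width.

(2) The polynomial $q(G)$ is computable in time $O(n^{4})$, and $Q(G)$ in time
$O(n^{3})$.

(3) For each fixed specializing substitution $\sigma$, with set of ordinary
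indeterminates $U$, the $d$-truncation of $\sigma(B(G))$ is computable in time
$O(n^{2d+2|U|+6})$.

\subsection{Clique-width and decompositions}

A \emph{$k$-expression} builds a graph from single vertices, looped or not,
with labels in $\{1,\ldots,k\}$. Its operations are disjoint union, changing
every label $i$ into $j$, and joining every vertex labelled $i$ to every vertex
labelled $j\neq i$. A graph has \emph{clique-width} at most $k$ if some
$k$-expression builds it.

By a \emph{$k$-decomposition} of $G$ we mean a rooted binary tree whose nodes
are nonempty sets $X\subseteq V$ with $\rho(X)\leq k$. The root is $V$, the
leaves are the singletons, and each inner node is the disjoint union of its two
children. There are thus $2n-1$ nodes. For $n\geq2$ this is a
rank-decomposition of width at most $k$ in the sense of Oum and Seymour [OS],
rooted by subdividing an edge.

As observed in [OS], the vertex sets $X$ of the subexpressions of a
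$k$-expression form a $k$-decomposition. Indeed, two vertices with the same
label in a subexpression are treated alike by all later operations, so
$M[X,V-X]$ has at most $k$ distinct rows. When no expression is given we use
the following result. Loops play no role in it, since $\rho$ ignores the
diagonal of $M$.

\bigskip

\textbf{Theorem 8} ([HO]; see [JKO] for a proof without logic) : For each fixed
$k$, there is an algorithm that, given a graph with $n$ vertices, finds in time
$O(n^{3})$ a rank-decomposition of width at most $k$ if one exists.

\subsection{The cost of the recursion}

\textbf{Lemma 9} : Given $G$ and a $k$-decomposition, one can write down in
time $O(n^{3})$ all the equalities of Proposition 5 for its nodes. Read from
the leaves to the root, they compute $H(G)$ with a bounded number of additions
and multiplications of polynomials per node.

\bigskip

\textbf{Proof} : Let $X$ be a node. By Lemma 3, $\partial X$ has at most
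$4^{k}$ elements. To list them, start from $\{0\}$ and scan the columns of
$M_{X}$; whenever a column is not in the list, append its sums with the vectors
already listed. This takes time $O(n^{2})$. We represent the boundedly many
subspaces of $\partial X$ by their lists of elements. Each sum, intersection or
comparison of subspaces then takes time $O(n)$, and each node requires
boundedly many of these. $\square$

\bigskip

\textbf{Proof of Theorem 7} : (1) In each of the four polynomials, the term of
a pair $(A,T)$ either vanishes or has $A\cup T$ as its set of indices. So we
read $M$, run through the $O(n^{d})$ sets $K$ of at most $d$ vertices, and sum
for each $K$ the at most $2^{d}$ terms with $A\cup T=K$. Each term needs the
rank of a matrix of order at most $d$, which takes constant time. Different
sets $K$ yield different monomials.

\bigskip

For (2) and (3), we first obtain the equalities of Lemma 9 in time $O(n^{3})$,
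using Theorem 8. They remain valid under substitutions.

\bigskip

(2) For $q$, we use them with $x_{a}:=1$ and $y_{a}:=0$, and obtain at the root
a polynomial $\sum h_{ij}s^{i}t^{j}$. For $Q$, we use them with
$x_{a}:=y_{a}:=s:=1$, and obtain $\sum h_{j}t^{j}$. The number of remaining
indeterminates is $r=2$ in the first case and $r=1$ in the second.

The polynomials at a node $X$ have degree at most $|X|$ in each indeterminate.
If they are stored as arrays of coefficients, a node with children $Y,Z$ costs
$O((|Y||Z|)^{r})$. Each pair of vertices is separated at exactly one node, so
$\sum|Y||Z|=\binom{n}{2}$, and the total cost is $O(n^{2r})$. Finally,
\[
q(G)=\sum_{j\leq i}h_{ij}(u^{\prime}-1)^{i-j}(v^{\prime}-1)^{j},\qquad
Q(G)=\sum_{j}h_{j}(v^{\prime}-2)^{j}.
\]
Each sum has $O(n^{r})$ terms, and each term expands into $O(n^{r})$ monomials.
The whole computation takes time $O(n^{3}+n^{2r})$.

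\bigskip

(3) We use the equalities with $x_{a}:=\sigma(x_{a})$ and
$y_{a}:=\sigma(y_{a})$, truncating at each step. A vertex contributes at most
one such factor to the term of a configuration. Hence the indexed
indeterminates have bounded exponents, and those of $U\cup\{s,t\}$ have
exponents $O(n)$. Every truncated polynomial therefore has at most
$N=O(n^{d+|U|+2})$ monomials. Each of the $O(n)$ operations costs
$O(N^{2}\log N)$, similar monomials being collected by sorting.

At the root we rewrite $s^{i}t^{j}$ as $\sigma(u)^{i-j}\sigma(v)^{j}$. These
polynomials lie in $\mathbf{Z}[U]$, so the rewriting commutes with truncation
and gives $\sigma(B(G))\upharpoonright d$. They have $O(n^{|U|})$ monomials
each and can all be tabulated in time $O(n^{|U|+2})$, so this last step also
fits within the stated bound. $\square$

\bigskip

\textit{Numerical evaluation and the dependence on $k$.}

\bigskip

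A subspace of dimension $j$ of $\mathrm{GF}(2)^{2k}$ is determined by the pivot
positions of its reduced echelon basis and by at most $j(2k-j)\leq k^{2}$
further bits. A boundary thus has at most $2^{k^{2}+2k}$ subspaces. Each pair
$(S^{\prime},S^{\prime\prime})$ is used once at its node, so the recursion
consists of $2^{2k^{2}+O(k)}n$ additions and multiplications. With $s:=u$ and
$t:=v/u$, it evaluates $B(G)$ in that many operations at any point with
coordinates in a field and $u\neq0$. For $u=0$, one keeps $u$ as an
indeterminate until the end and computes with Laurent polynomials in $u$. This
takes $O(n^{2})$ operations, as for $Q$.

A graph of tree-width $w$ has a $(w+1)$-decomposition [Oum]. For $u\neq0$ we
therefore use $2^{2w^{2}+O(w)}n$ arithmetic operations, against
$2^{3w^{2}+O(w)}n$ in [BH]. This count leaves out our cubic-time preparation,
which does not depend on the point of evaluation.

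\section{Conclusion}

The finite family of mutually recursive polynomials that logic provides in
[Cou] can be replaced by an explicit one, indexed by the subspaces of a
boundary. Proposition 5 holds for every graph and every way of splitting its
vertex set. Clique-width serves only to keep the boundaries small. For the four
truncations of Theorem 7(1) it is not needed at all. It matters when a
substitution erases vertex indices, as for $q$ and $Q$, because configurations
of every size then contribute to the truncation.

\section{References}

[ABS] R. Arratia, B. Bollob\'{a}s, G. Sorkin: A two-variable interlace
polynomial, Combinatorica \textbf{24} (2004) 567--584.

\medskip

[AvH] M. Aigner, H. van der Holst: Interlace polynomials, Linear Algebra Appl.
\textbf{377} (2004) 11--30.

\medskip

[BH] M. Bl\"{a}ser, C. Hoffmann: Fast evaluation of interlace polynomials on
graphs of bounded treewidth, Algorithmica \textbf{61} (2011) 3--35;
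arXiv:0902.1693.

\medskip

[Bou] A. Bouchet: Graphic presentations of isotropic systems, J. Combin. Theory
Ser. B \textbf{45} (1988) 58--76.

\medskip

[Cou] B. Courcelle: A multivariate interlace polynomial, arXiv:cs/0702016
(2007). Journal version: A multivariate interlace polynomial and its
computation for graphs of bounded clique-width, Electron. J. Combin.
\textbf{15} (2008) R69.

\medskip

[Hli] P. Hlin\v{e}n\'{y}: The Tutte polynomial for matroids of bounded
branch-width, Combin. Probab. Comput. \textbf{15} (2006) 397--409.

\medskip

[HO] P. Hlin\v{e}n\'{y}, S. Oum: Finding branch-decompositions and
rank-decompositions, SIAM J. Comput. \textbf{38} (2008) 1012--1032.

\medskip

[JKO] J. Jeong, E. J. Kim, S. Oum: Finding branch-decompositions of matroids,
hypergraphs, and more, SIAM J. Discrete Math. \textbf{35} (2021) 2544--2617;
arXiv:1711.01381, Section 2.2.

\medskip

[Kra] D. Kr\'{a}l': Decomposition width---a new width parameter for matroids,
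arXiv:0904.2785 (2009).

\medskip

[OS] S. Oum, P. Seymour: Approximating clique-width and branch-width, J.
Combin. Theory Ser. B \textbf{96} (2006) 514--528.

\medskip

[Oum] S. Oum: Rank-width is less than or equal to branch-width, J. Graph Theory
\textbf{57} (2008) 239--244.

\medskip

[PW] S. A. Perles, O. Weinstein: Efficient algorithms for minrank and index
coding for low-treewidth graphs, arXiv:2612.09939 (2026).

\medskip

[TB] L. Traldi, R. Brijder: Isotropic matroids III: Connectivity,
arXiv:1602.03899 (2016).

\medskip

[Tra] L. Traldi: Interlace polynomials and Tutte polynomials, arXiv:1301.0293
(2013).

\end{document}
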